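\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}

\newcommand{\Fraisse}{Fra\"\i ss\'e}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\phi}{\varphi}
\newcommand{\0}{\varnothing}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
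\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Age}{\mathrm{Age}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\pos}{\mathrm{pos}}

\title{Product Ramsey theorems for big Ramsey degrees\\ of \Fraisse\ structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The product argument of finite Ramsey theory is not available for big Ramsey degrees, and
  products have so far been handled by deriving all the factors from one partition theorem.
  In this paper we prove a product Ramsey theorem with an arbitrary factor. If $\calK$ is any countable
  ultrahomogeneous structure with finite profile and finite big Ramsey degrees, then the product of $\calK$ with the Rado graph,
  with the rationals, or with any countable chain having finite big Ramsey degrees again has finite degrees.
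  Consequently, for strong amalgamation classes with finite profile, finiteness of big Ramsey degrees is preserved by adding
  a generic linear order, graph or tournament.

  The proof rests on a dichotomy. Either $\calK$ has a property that we call steadiness,
  or the Ramsey theory of $\calK$ already contains that of the Rado graph. For steady structures we prove the product theorem
  with any finite number of factors.

  \bigskip

  \noindent\textbf{Key Words and Phrases:} big Ramsey degrees, product Ramsey theorem, free superposition, oscillation, idempotent ultrafilters

  \bigskip

  \noindent\textbf{AMS Subj.\ Classification (2020):} 05D10, 05C55, 03C15
\end{abstract}

\section{Introduction}

In finite Ramsey theory two partition theorems can always be combined. One chooses a witness for the first
and then a much larger witness for the second. This is why products and free superpositions of Ramsey classes
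are Ramsey~\cite{bodirsky}. For big Ramsey degrees both witnesses are countably infinite and the argument breaks down,
as Hubi\v cka and Zucker point out in their survey~\cite{hz}.

The known substitutes concern particular factors. Ma\v sulovi\'c and Tolji\'c~\cite{mt} proved a product Ramsey theorem for countable chains,
using the classification of chains with finite big Ramsey degrees to reduce every factor to~$\QQ$.
Hubi\v cka~\cite{hubicka} treated superpositions of structures that can be represented by parameter words, and
Coulson, Dobrinen and Patel~\cite{cdp} treated ordered expansions of classes with a strengthened amalgamation property.
Abstract tree theorems such as~\cite{hks} likewise apply once suitable trees have been found.
For a general \Fraisse\ structure it is known that one may add an order of type~$\omega$~\cite{masul-univ}.
To our knowledge, the corresponding question was open even for a generic linear order.

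In this paper we allow a factor about which nothing is known except that its degrees are finite.
Our main result, Theorem~\ref{thm.main}, says that \emph{if $\calK$ is an ultrahomogeneous structure with finite profile and finite big Ramsey degrees,
then its product with the Rado graph has finite degrees}. The Rado graph may be replaced by finitely many structures that reduce to it,
and these include all the chains considered in~\cite{mt}.

In Section~\ref{sec.steady} we introduce steady structures. We show that the Rado graph reduces to every structure that is not steady.
We also show that the Rado graph, the generic partial order, the generic triangle-free graph and the generic hypergraphs are steady.

In Section~\ref{sec.rank} we analyze an arbitrary steady \Fraisse\ structure with finite big Ramsey degrees.
The usual proofs of finiteness show that each tuple has boundedly many significant levels in some tree.
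We go in the opposite direction and deduce a statement of this kind from finiteness.

In Section~\ref{sec.product} we use this to prove the product Ramsey theorem for any finite number of steady factors
(Theorem~\ref{thm.steady}), and we derive the main result. Section~\ref{sec.super} contains the consequences for free superpositions.
We do not obtain the product theorem for two completely arbitrary factors. What remains is to decide whether a \Fraisse\ structure
with finite big Ramsey degrees can fail to be steady. We know of no such structure.

\section{Preliminaries}

\paragraph{Relational structures.}
All structures are countable and relational, and $K$ denotes the underlying set of $\calK$.
A \emph{copy} of $\calK$ is a subset of $K$ which induces a substructure isomorphic to $\calK$.
We say that $\calK$ has \emph{finite profile} if for each $n$ it has finitely many $n$-element substructures up to isomorphism.
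This is automatic if the language is finite.

Throughout the paper, a \emph{\Fraisse\ structure} is a countably infinite ultrahomogeneous structure \emph{with finite profile}.
We use the following standard facts about a copy $Y$ of a \Fraisse\ structure $\calK$.
If $A \subseteq Y$ is finite, then $Y$ is the image of an embedding $\calK \hookrightarrow \calK$ which fixes $A$ pointwise.
An embedding of a finite substructure of $\calK$ into $Y$ extends to any larger finite substructure.
Every countable structure whose age is contained in $\Age(\calK)$ embeds into $Y$.
The Rado graph is denoted by $\calR$.

\paragraph{Big Ramsey degrees.}
A \emph{coloring} always has finitely many colors. A structure $\calK$ \emph{has finite big Ramsey degrees} if for every finite substructure $\calA$
there is a $t$ such that for every coloring $\chi$ of $\Emb(\calA, \calK)$ some $w \in \Emb(\calK, \calK)$ satisfies
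$|\chi(w \circ \Emb(\calA, \calK))| \le t$.

It is convenient to color tuples, and to remember only the family of copies.
A \emph{system} is a countable set $X$ together with a nonempty family of nonempty subsets, called \emph{copies}.
Every structure is a system. So is $\omega$, whose copies are its infinite subsets.
The \emph{product} of systems $X_1, \ldots, X_r$ is the set $X_1 \times \ldots \times X_r$ with copies
$Y_1 \times \ldots \times Y_r$, where $Y_j$ is a copy of $X_j$.

Let $t_n(X)$ be the least $t$ such that every coloring of $X^n$ takes at most $t$ values on $Y^n$ for some copy $Y$,
and let $t_n(X) = \infty$ if there is no such $t$. We say that $X$ \emph{has finite degrees} if $t_n(X) < \infty$ for all $n$.
In a structure with finite profile the $n$-tuples fall into finitely many isomorphism types, which can be treated one after another.
So such a structure has finite degrees if and only if it has finite big Ramsey degrees.

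If $\calK_1 \times \ldots \times \calK_r$ has finite degrees, then the product Ramsey theorem holds in the form used in~\cite{mt}:
for all finite $\calA_1, \ldots, \calA_r$ there is an $N$ such that for every coloring $\chi$ of $\prod_j \Emb(\calA_j, \calK_j)$
there are $w_j \in \Emb(\calK_j, \calK_j)$ with
$$
  \textstyle \big|\chi\big(\prod_j w_j \circ \Emb(\calA_j, \calK_j)\big)\big| \le N.
$$

\paragraph{Reductions.}
The following is a variant of the transfer relation of~\cite[Section~5.1]{mt}.
We write $X \preceq X'$, and say that $X$ \emph{reduces to} $X'$, if there are a $d \ge 1$ and a map $f : (X')^d \to X$ such that $f(Y^d)$ contains
a copy of $X$ for every copy $Y$ of $X'$.

\begin{LEM}\label{lem.reduce}
  $(a)$ If $X \preceq X'$ with $d$ as above, then $t_n(X) \le t_{dn}(X')$.

  $(b)$ The relation $\preceq$ is transitive, and $X \times \ldots \times X \preceq X$.

  $(c)$ If $X_j \preceq X'_j$ for $1 \le j \le r$, then $\prod_j X_j \preceq \prod_j X'_j$.
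\end{LEM}
\begin{proof}
  For $(a)$ pull the coloring back along $f$. For $(b)$ use composition and the identity map, respectively.
  For $(c)$ add dummy variables so that all the reductions have the same $d$, and apply them coordinatewise.
\end{proof}

\begin{LEM}\label{lem.below-rado}
  The random tournament and every countable chain with finite big Ramsey degrees reduce to $\calR$.
\end{LEM}
\begin{proof}
  Let the vertex set of $\calR$ be $\omega$. For $i < j$ put $i \to j$ if $i$ and $j$ are adjacent, and $j \to i$ otherwise.
  On any copy of $\calR$ this tournament embeds every countable tournament: choose the vertices in increasing order.
  So any embedding of it into the random tournament is a reduction.

  Next, identify each vertex of $\calR$ with the characteristic function of its neighborhood, and order the vertices lexicographically.
  If $Y$ is a copy, its closure in $2^\omega$ projects onto $2^Y$ and so is uncountable.
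  At most two points of the closure determine the same initial segment of $Y$. Thus the chain $Y$ has uncountably many
  initial segments, and therefore it is not scattered. It follows that $\QQ$, and with it every non-scattered countable chain, reduces to $\calR$.

  A scattered chain with finite big Ramsey degrees is, by~\cite[Theorem~2.4 and Section~5.3]{mt}, bi-embeddable with a chain of strings of bounded length,
  made of integer labels and finitely many other symbols, such that the strings with labels in any given infinite set contain a copy of the chain.
  Coding the other symbols by equalities between additional coordinates, we see that it reduces to $\omega$. Finally, $\omega \preceq \calR$.
\end{proof}

\paragraph{Ultrafilters and infinite sets.}
For a set $S$ let $\beta S \supseteq S$ be the compact space of ultrafilters on $S$. If $\phi$ is a coloring of $S$ and $\fp \in \beta S$,
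then $\phi(\fp)$ is the color whose class belongs to $\fp$. For $H \subseteq \omega$ let $[H]^k$ and $[H]^\omega$ be the sets of
$k$-element subsets and of infinite subsets of $H$. Families of subsets of $\omega$ carry the topology of $2^\omega$.
For finite nonempty sets, $s < s'$ means that $\max s < \min s'$. We need two classical results.

\begin{THM}[Galvin; see~\cite{gp}]\label{thm.galvin}
  If $H \subseteq \omega$ is infinite and $\calM$ is closed in $[H]^\omega$, then there is an infinite $H' \subseteq H$ such that
  $[H']^\omega$ is contained in $\calM$ or disjoint from $\calM$.
\end{THM}

\begin{THM}[Ellis, Numakura; see~\cite{todorcevic-book}]\label{thm.ellis}
  A nonempty compact Hausdorff semigroup in which $x \mapsto xy$ is continuous for every $y$ contains an idempotent.
\end{THM}

\section{Steady structures}
\label{sec.steady}

\begin{DEF}
  Let $X$ be a system, $Y \subseteq X$ and $c : X^n \times [\omega]^k \to \{0, 1\}$.
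  An infinite sequence $s_0 < s_1 < \ldots$ in $[\omega]^k$ is \emph{independent over $Y$} if for every $p$ and every
  $\varepsilon \in \{0,1\}^p$ there is an $a \in Y^n$ with $c(a, s_j) = \varepsilon_j$ for all $j < p$.

  We say that $X$ is \emph{steady} if for all $n, k \ge 1$ and every such $c$ there are a copy $Y$ and an infinite $H \subseteq \omega$ such that no
  sequence in $[H]^k$ is independent over $Y$.
\end{DEF}

Since both $Y$ and $H$ may be chosen, this is a weak requirement. In particular, it does not exclude the independence property
in the sense of model theory. Pulling $c$ back along a reduction shows that if $X \preceq X'$ and $X'$ is steady, then so is $X$.

\begin{PROP}\label{prop.dichotomy}
  If a countably infinite structure $\calK$ is not steady, then $\calR \preceq \calK$.
\end{PROP}
\begin{proof}
  We may assume that $K = \omega$. Let $c : K^n \times [\omega]^k \to \{0,1\}$ witness that $\calK$ is not steady.
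  Define a graph on $K^n \times [\omega]^k$ by joining $(a, s)$ and $(a', s')$ whenever $s < s'$ and $c(a', s) = 1$.
  Embed this graph into $\calR$. This gives a map $f : K^{n+k} \to R$, defined arbitrarily on the tuples whose last $k$ entries are not distinct.

  Let $Y$ be a copy of $\calK$. Taking $H = Y$ we find a sequence $s_0 < s_1 < \ldots$ in $[Y]^k$ which is independent over $Y$.
  Enumerate $\calR$ as $v_0, v_1, \ldots$, and for each $j$ choose $a_j \in Y^n$ so that, for $i < j$, we have $c(a_j, s_i) = 1$ exactly when $v_i$ and $v_j$ are adjacent.
  The vertices $(a_j, s_j)$ induce a graph isomorphic to $\calR$, so $f(Y^{n+k})$ contains a copy of $\calR$.
\end{proof}

\begin{COR}\label{cor.growth}
  A countably infinite structure $\calK$ with $\log t_n(\calK) = o(n^2)$ is steady.
\end{COR}
\begin{proof}
  Otherwise there is a $d$ such that $t_{dn}(\calK) \ge t_n(\calR) \ge 2^{\binom n2}$ for all $n$.
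\end{proof}

We now check that the two standard methods of bounding big Ramsey degrees produce steady structures.
In both cases we find $Y$, $H$ and an integer $b$ with the following property:
\begin{quote}
  $(\star)$ for every $a \in Y^n$ there is a set $F_a \subseteq \omega \setminus H$ with $|F_a| \le b$ such that, for $s \in [H]^k$,
  the value $c(a, s)$ depends only on $a$ and on the way in which $s$ and $F_a$ interleave.
\end{quote}
Then $c(a, \cdot)$ changes its value at most $2b$ times along any sequence $s_0 < s_1 < \ldots$ in $[H]^k$, so no such sequence is independent over $Y$.

\paragraph{Parameter words.}
For $d \le \omega$, a \emph{$d$-parameter word} is a word in the letters $0$ and $\lambda_i$, $i < d$, in which every $\lambda_i$ occurs,
and the first occurrences come in the order of the indices. Positions are numbered from $0$, and
$\pos_W(i)$ is the position of the first $\lambda_i$ in $W$.
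The word $W(u)$ is obtained by substituting $u_i$ for $\lambda_i$, after cutting $W$ just before the first $\lambda_{|u|}$ if there is one.
Substitution is associative.

\begin{THM}[Carlson and Simpson~\cite{cs}, Voigt; see~\cite{hubicka}]\label{thm.cs}
  For every $d < \omega$ and every coloring of the finite $d$-parameter words there is an $\omega$-parameter word $W$ such that
  the words $W(U)$, where $U$ ranges over the finite $d$-parameter words, all have the same color.
\end{THM}

For a finite alphabet $\Gamma \ni 0$ we regard the set $\Gamma^*$ of finite words as a system whose copies are the sets
$W(\Gamma^*)$, where $W$ is an $\omega$-parameter word. The next proof adapts the envelopes of~\cite{hubicka}.

\begin{LEM}\label{lem.words}
  The system $\Gamma^*$ is steady.
\end{LEM}
\begin{proof}
  Let $c : (\Gamma^*)^n \times [\omega]^k \to \{0,1\}$ and $b = (|\Gamma| + 1)^n$.
  A \emph{shape} is a triple $(d, v, P)$ where $d \le b + k$, $v$ is an $n$-tuple of words over $\Gamma$ of length less than $d$, and
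  $P$ is a $k$-element subset of $\{0, \ldots, d-1\}$. Each shape gives a coloring $U \mapsto c(U(v), \pos_U(P))$ of the finite $d$-parameter words.
  There are finitely many shapes, so by repeated use of Theorem~\ref{thm.cs} we get a $W$ such that
  $c\big(W(U(v)), \pos_W(\pos_U(P))\big)$ depends only on the shape, and not on $U$.

  Let $D = \lambda_0\,0\,0\,\lambda_1\,0\,0\ldots$ and $H_0 = \{3i + 2 : i \in \omega\}$. Take $u = (u^1, \ldots, u^n) \in D(\Gamma^*)^n$ and $s \in [H_0]^k$.
  The \emph{column} of $u$ at position $i$ is $(u^1_i, \ldots, u^n_i)$, with a blank in place of $u^j_i$ if $i \ge |u^j|$.
  Let $F$ be the set of positions at which a column occurs for the first time. Then $|F| \le b$, and $F$ contains all the lengths $|u^j|$.
  The columns at $3i+1$ and $3i+2$ are equal and consist of zeros and blanks. Hence $F \cap H_0 = \0$.

  Let $U$ be the parameter word of length $1 + \max(F \cup s)$ which has a new parameter at each position in $F \cup s$,
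  and which at any other position repeats the parameter of the position in $F$ with the same column.
  Let $v^j$ be the subword of $u^j$ on the positions in $F \cup s$. Then $U(v) = u$ and $s = \pos_U(P)$ for a suitable $P$.
  The shape $(|F| + k, v, P)$ depends only on $u$ and on the way in which $s$ and $F$ interleave.
  So $(\star)$ holds with $Y = W(D(\Gamma^*))$, $H = \pos_W(H_0)$ and $F_{W(u)} = \pos_W(F)$.
\end{proof}

\begin{COR}\label{cor.rado}
  The Rado graph, the generic triangle-free graph and the generic partial order are steady.
\end{COR}
\begin{proof}
  Join $u, v \in \{0,1\}^*$ if $|u| < |v|$ and $v_{|u|} = 1$. This graph is bi-embeddable with $\calR$, and each map $u \mapsto W(u)$ embeds it into itself.
  Hence $\calR \preceq \{0,1\}^*$. Structures on words with the same two properties are constructed in~\cite[Section~4]{hubicka} for the other two cases.
\end{proof}

\paragraph{Strong subtrees.}
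The following lemma is not needed for the main result, but it supplies further steady structures.
For a finite sequence $\bfT$ of finitely branching rooted trees without leaves, let $\Str_h(\bfT)$ be the set of sequences of strong subtrees of height $h$
with a common level set. Milliken's theorem~\cite{milliken} says that for finite $h$ every coloring of $\Str_h(\bfT)$ is constant on
$\Str_h(\bfS)$ for some $\bfS \in \Str_\omega(\bfT)$.

\begin{LEM}\label{lem.trees}
  Let $\calK$ be a structure. Suppose that for every $n$ there are a $\bfT$ and finitely many maps $f_j : \Str_{h_j}(\bfT) \to K^n$, $h_j < \omega$, such that
  for every $\bfS \in \Str_\omega(\bfT)$ some copy $Y$ satisfies $Y^n \subseteq \bigcup_j f_j(\Str_{h_j}(\bfS))$. Then $\calK$ is steady.
\end{LEM}
\begin{proof}
  Let $c : K^n \times [\omega]^k \to \{0,1\}$. Call one immediate successor of each node \emph{leftmost}.
  For $V \in \Str_{h_j + k}(\bfT)$ and a $k$-element set $P \subseteq \{0, \ldots, h_j + k - 1\}$, let $V^P \in \Str_{h_j}(\bfT)$ arise from $V$
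  by omitting the levels with index in $P$ and passing through them in the leftmost direction. Let $s_P(V) \in [\omega]^k$ be the set of omitted levels.
  Choose $\bfS \in \Str_\omega(\bfT)$ on which all the colorings $V \mapsto c(f_j(V^P), s_P(V))$ are constant.

  Let $H$ be the set of levels of $\bfS$ with odd index, and let $\bfS'$ arise from $\bfS$ by omitting these levels in the same way.
  If $U \in \Str_{h_j}(\bfS')$ and $s \in [H]^k$, add to $U$ the restrictions of its nodes to the levels in $s$, and complete the result to a
  $V \in \Str_{h_j+k}(\bfS)$ whose levels are those of $U$ and those in $s$. Then $U = V^P$ and $s = s_P(V)$, where $P$ records how $s$ interleaves with the levels of $U$.
  So $(\star)$ holds for the copy $Y$ given by $\bfS'$.
\end{proof}

The envelope arguments of~\cite{ternary,infinite-lang} (see also~\cite{hu}) establish the hypothesis of Lemma~\ref{lem.trees} for the generic uniform hypergraphs.
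Hence these are steady too.

\section{Colorings over a finite set}
\label{sec.rank}

In this section $\calK$ is a \Fraisse\ structure with finite big Ramsey degrees, $K = \omega$, and $n \ge 1$ is fixed.
A \emph{frame over} a finite set $A \subseteq K$ is a pair $(X, H)$ where $X \supseteq A$ is a copy of $\calK$ and $H \subseteq \omega$ is infinite.
Frames are ordered by inclusion in both coordinates. When we speak of a coloring of $K^n \times \omega$ \emph{on} a frame $(X, H)$,
we mean its restriction to $X^n \times H$.

The first lemma is a relative form of the canonical partitions of~\cite{lsv,zucker}.

\begin{LEM}\label{lem.canonical}
  For every finite $A \subseteq K$ there is a coloring $\kappa_A$ of $K^n \times \omega$ with the following property.
  For every coloring $\chi$ of $K^n \times \omega$, below every frame over $A$ there is a frame over $A$ on which $\chi$ is a function of $\kappa_A$.
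\end{LEM}
\begin{proof}
  For each embedding $e : \calK[A] \hookrightarrow \calK$ fix an automorphism $\sigma_e$ such that $\sigma_e \circ e$ is the identity on $A$.
  Given $\chi$, extend the map $(e, a, m) \mapsto \chi(\sigma_e(a), m)$ to a coloring of $K^{|A| + n + 1}$.
  It takes at most $t_{|A|+n+1}(\calK)$ values on some copy $X$. Choose an $e$ with image in $X$. Then $(\sigma_e(X), X)$ is a frame over $A$ on which $\chi$ takes at most
  that many values.

  So there is a least $t$ such that every coloring takes at most $t$ values on some frame over $A$.
  Every frame over $A$ is the image of $(K, \omega)$ under an embedding fixing $A$ and an increasing map.
  Hence the bound $t$ can be achieved below any frame over $A$.
  By minimality, some coloring takes at least $t$ values on every frame over $A$. Restrict it to a frame over $A$ on which it takes exactly $t$ values, and pull it back to $(K, \omega)$.
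  The resulting coloring $\kappa_A$ takes exactly $t$ values on every frame over $A$.
  If $(\kappa_A, \chi)$ takes at most $t$ values on such a frame, then $\chi$ is a function of $\kappa_A$ there.
\end{proof}

The second lemma uses the oscillation method of Todor\v cevi\'c~\cite{todorcevic-osc}, which has been used to show that certain big Ramsey degrees are infinite
(see~\cite{boolean}).

\begin{LEM}\label{lem.osc}
  Let $t = t_{2n}(\calK)$, and let $e$ map $K^n$ into a compact family of finite subsets of $\omega$.
  Then there are a copy $Y$ and a partition of $\omega$ into finite intervals such that each $e(a)$, $a \in Y^n$, meets at most $4t + 2$ of the intervals.
\end{LEM}
\begin{proof}
  For finite sets $u$ and $v$, list the symmetric difference in increasing order and let $\osc(u, v)$ be the number of maximal runs contained in $u$ or contained in $v$.
  Choose a copy $Y$ on which the coloring
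  $$
    (a, a') \mapsto \min\{\osc(e(a), e(a')),\, 4t + 4\}
  $$
  takes at most $t$ values. Let $\calF$ be the closure of $\{e(a) : a \in Y^n\}$. It is compact and consists of finite sets.
  Let $\calF^{(j)}$ be its $j$-th Cantor--Bendixson derivative, and let $p = 2t + 1$.

  \medskip

  Claim. $\calF^{(p)} = \0$.

  Proof. Each member of $\calF^{(i+1)}$ can be extended to a member of $\calF^{(i)}$ by adding a nonempty set which lies above any prescribed integer.
  Suppose that $u_0 = v_0 \in \calF^{(p)}$, and let $1 \le j \le p$. Extending the two sets alternately we get
  $u_i, v_i \in \calF^{(p-i)}$, $i \le j$, with nonempty differences
  $$
    u_1 \setminus u_0 < v_1 \setminus v_0 < \ldots < u_j \setminus u_{j-1} < v_j \setminus v_{j-1}.
  $$
  Choose $a \in Y^n$ such that $e(a)$ agrees with $u_j$ up to $\max v_j$. Then choose $a' \in Y^n$ such that $e(a')$ agrees with $v_j$ up to
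  $\max(v_j \cup e(a))$. We have $2j \le \osc(e(a), e(a')) \le 2j + 2$. The choices $j = 1, 3, \ldots, 2t+1$ therefore give $t + 1$ different colors.
  This contradiction proves the Claim.

  \medskip

  For $w \in \calF$ let $\delta(w) < p$ be the largest $j$ with $w \in \calF^{(j)}$.
  Since $\calF$ is closed and each $v \in \calF$ is isolated in $\calF^{(\delta(v))}$, we can choose $0 = N_0 < N_1 < \ldots$ so that the following holds:
  if $w \in \calF$ misses $[N_i, N_{i+1})$, then $v = w \cap [0, N_i)$ belongs to $\calF$, and either $w = v$ or $\delta(w) < \delta(v)$.
  Call the intervals $[N_i, N_{i+1})$ \emph{short}. If $w \in \calF$ misses the short intervals with indices $i < i'$ and has an element between them, it follows that
  \begin{equation}\label{eq.drop}
    \delta(w \cap [0, N_{i'})) < \delta(w \cap [0, N_i)).
  \end{equation}

  For every $i$ there is an $i' > i$ such that each $w \in \calF$ misses a short interval with index in $[i, i')$, since otherwise
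  $\calF$ would have an infinite member by compactness. So we can group the short intervals into consecutive \emph{long} intervals in such a way that each
  $w \in \calF$ misses a short interval inside each long one. Suppose that $w$ meets $2p + 1$ long intervals. Choose a short interval missed by $w$ inside the
  first, third, \ldots, $(2p+1)$-st of them. Then~\eqref{eq.drop} gives $p + 1$ different values of $\delta$, which is impossible.
  Hence $w$ meets at most $2p = 4t + 2$ long intervals.
\end{proof}

In the next proposition one should think of $\rho(a, m)$ as the number of significant levels that the tuple $a$ still has ahead of it at time $m$.
The point is that $\rho$ and $q$ do not depend on $A$.

\begin{PROP}\label{prop.rank}
  If $\calK$ is steady, then there are an integer $q$, a map $\rho : K^n \times \omega \to \{0, \ldots, q\}$, and a coloring $\tau_A$ of $K^n$ for each finite $A \subseteq K$, such that:

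  $(a)$ for every $a$ the sequence $\rho(a, 0), \rho(a, 1), \ldots$ is non-increasing and eventually $0$;

  $(b)$ for every coloring $\chi$ of $K^n \times \omega$, below every frame over $A$ there is a frame over $A$ on which
  $\chi(a, m)$ is a function of $(\tau_A(a), \rho(a, m))$.
\end{PROP}
\begin{proof}
  For $\ell \in \omega$ let $\kappa^\ell$ be the coloring $(\kappa_A : A \subseteq [0, \ell))$. For $\ell < m < m'$ put
  $$
    c(a, \{\ell, m, m'\}) =
    \begin{cases}
      0 & \text{if } \kappa^\ell(a, m) = \kappa^\ell(a, m'),\\
      1 & \text{otherwise.}
    \end{cases}
  $$
  Take a copy $Y$ and an infinite $H$ such that no sequence in $[H]^3$ is independent over $Y$.
  Let $\Omega$ be the closure of $\{c(a, \cdot) : a \in Y^n\}$ in the compact space $\{0,1\}^{[\omega]^3}$.
  The first step follows the Ramsey-theoretic proof of Rosenthal's dichotomy~\cite{rosenthal}.

  \medskip

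  Claim 1. There is an infinite $H' \subseteq H$ such that no $\gamma \in \Omega$ and $s_0 < s_1 < \ldots$ in $[H']^3$ satisfy $\gamma(s_j) \equiv j \pmod 2$ for all $j$.

  Proof. Split each $M \in [H]^\omega$ into consecutive triples $s_0(M) < s_1(M) < \ldots$.
  Let $\calM$ consist of those $M$ for which some $\gamma \in \Omega$ satisfies $\gamma(s_j(M)) \equiv j \pmod 2$ for all $j$.
  Since $\Omega$ is compact, $\calM$ is closed. By Theorem~\ref{thm.galvin} it suffices to rule out that $[H']^\omega \subseteq \calM$ for an infinite $H'$.

  Suppose that this happens, and let $\varepsilon \in \{0,1\}^\omega$.
  Form $M$ from all the triples $s_{2j+1}(H')$ and some of the triples $s_{2j}(H')$, chosen successively so that the index of $s_{2j+1}(H')$ in $M$ has parity $\varepsilon_j$.
  As $M \in \calM$, some $\gamma \in \Omega$ satisfies $\gamma(s_{2j+1}(H')) = \varepsilon_j$ for all $j$. On any finite set of triples, $\gamma$ agrees with some $c(a, \cdot)$, $a \in Y^n$.
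  So the sequence $(s_{2j+1}(H'))_{j \in \omega}$ is independent over $Y$, a contradiction. This proves Claim~1.

  \medskip

  Choose $h_0 < h_1 < \ldots$ in $H'$ so that strictly between $h_i$ and $h_{i+1}$ the set $H'$ has an element $\ell$ followed by
  more elements than $\kappa^\ell$ has values. By the pigeonhole principle each $c(a, \cdot)$ vanishes on some triple from $H'$
  strictly between $h_i$ and $h_{i+1}$. There are finitely many such triples, so the same holds for each $\gamma \in \Omega$. Put
  $$
    e(\gamma) = \{i \ge 1 : \gamma(\{h_{i-1}, h_i, h_{i+1}\}) = 1\}.
  $$

  \medskip

  Claim 2. $e(\gamma)$ is finite for every $\gamma \in \Omega$.

  Proof. Otherwise $\gamma$ takes each of the values $0$ and $1$ on triples from $H'$ with arbitrarily large minimum. This contradicts Claim~1.

  \medskip

  The map $e$ is continuous, so $e(\Omega)$ is a compact family of finite sets. Write $e(a)$ for $e(c(a, \cdot))$.
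  By Lemma~\ref{lem.osc}, applied inside $Y$, there are a copy $Y' \subseteq Y$, an integer $q$ and integers $0 = i_0 < i_1 < \ldots$ such that
  each $e(a)$, $a \in (Y')^n$, meets at most $q$ of the intervals $[i_m, i_{m+1})$.
  Since $\calK[Y'] \cong \calK$, it suffices to prove the proposition for $\calK[Y']$. For $a \in (Y')^n$ let
  $$
    \rho(a, m) = \big|\{m' \ge m : e(a) \cap [i_{m'}, i_{m'+1}) \ne \0\}\big|.
  $$
  Then $(a)$ holds.

  Let $g(m) = h_{i_m}$. Given a finite $A \subseteq Y'$, choose $m_A \ge 1$ so that $A \subseteq [0, h_{i - 1})$ for all $i \ge i_{m_A}$.
  Suppose that $m_A \le m < m'$ and $\rho(a, m) = \rho(a, m')$. Then $e(a)$ misses $[i_m, i_{m'})$, so
  $\kappa_A(a, h_i) = \kappa_A(a, h_{i+1})$ for every $i$ in this interval. Hence $\kappa_A(a, g(m)) = \kappa_A(a, g(m'))$. Therefore
  $$
    \tau_A(a) = \big\{\big(\rho(a, m), \kappa_A(a, g(m))\big) : m \ge m_A\big\}
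  $$
  is a partial function from $\{0, \ldots, q\}$ to the set of values of $\kappa_A$. So $\tau_A$ is a coloring, and
  for $m \ge m_A$ the pair $(\tau_A(a), \rho(a, m))$ determines $\kappa_A(a, g(m))$.

  Now let $\chi$ be a coloring and $(X, J)$ a frame over $A$ with $X \subseteq Y'$. Apply Lemma~\ref{lem.canonical} to the frame
  $(X, g(J \setminus [0, m_A)))$ and to any coloring which sends $(a, g(m))$ to $\chi(a, m)$. Pulling the resulting frame back along $g$ gives $(b)$.
\end{proof}

\section{The product Ramsey theorems}
\label{sec.product}

We shall construct embeddings of all the factors simultaneously, one point at a time. Each step is described by ultrafilters.
On most tuples a step has the same effect as waiting, and Proposition~\ref{prop.rank} bounds the number of exceptions for each tuple.
An idempotent then makes many rounds of waiting equivalent to one. This use of idempotents goes back to the Galvin--Glazer proof of Hindman's theorem
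(see~\cite{todorcevic-book}).

\subsection{The tools}

Let $\calK$ be a steady \Fraisse\ structure with finite big Ramsey degrees and with $K = \omega$. Fix $n$, and take $q$, $\rho$ and $\tau_A$ from Proposition~\ref{prop.rank}.
We first pass to a copy in which certain finite data have stabilized.

We construct embeddings $f_0 \subseteq f_1 \subseteq \ldots$, where $f_m$ is defined on $[0, m)$ and has image $B_m$, together with frames $(Y_m, H_m)$ over $B_m$.
Start with $f_0 = \0$ and $Y_{-1} = K$. Suppose that $f_m$ is given and $B_m \subseteq Y_{m-1}$.
Let $\pi_m$ be the finite partition of $K^n$ in which the tuples in $B_m^n$ are singleton classes and
the remaining tuples $a$ are classified by $(\tau_{B_m}(a), \rho(a, m))$.
The \emph{record} of a frame $(X, H)$ over $B_m$ consists of
\begin{itemize}
\item all pairs $(x, i)$, where $x \in \pi_m$, such that $\rho(a, h) = i$ for some $a \in x \cap X^n$ and $h \in H$; and
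\item all pairs $(A, Z)$, where $A \subseteq B_m$ and $Z \subseteq \pi_m$, such that some copy $X'$ satisfies $A \subseteq X' \subseteq X$ and $(X')^n \subseteq \bigcup Z$.
\end{itemize}
The record is finite, and it can only shrink when the frame shrinks. Among the frames over $B_m$ below $(Y_{m-1}, \omega \setminus [0, m])$ choose $(Y_m, H_m)$
with a minimal record. Then extend $f_m$ to $f_{m+1}$ inside $Y_m$.

The set $F = \bigcup_m B_m$ is a copy of $\calK$, and $B_m \subseteq F \subseteq Y_m$ for all $m$. Hence:
\begin{equation}\label{eq.record}
  \text{all frames over $B_m$ below $(F, H_m)$ have the same record.}
\end{equation}

A \emph{state of level $m$} is a class of $\pi_m$ which meets $F^n$. States of different levels are regarded as different, and $S$ denotes the set of all states.
For $a \in F^n$ let $[a]_m$ be the state of level $m$ containing $a$. Its \emph{rank} is $\rk([a]_m) = \rho(a, m)$.
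For a state $x$ of level $m$ let $I(x)$ be the set of all $i$ such that $(x, i)$ is in the record of $(F, H_m)$.
Then $I(x) \ne \0$ and $\max I(x) \le \rk(x)$.

A \emph{position} is a triple $(m, p, Z)$ where $p$ is an embedding of a finite initial segment of $\calK$ into $B_m$,
$Z$ is a set of states of level $m$, and there is a copy $X$ such that $\im(p) \subseteq X \subseteq F$ and $[a]_m \in Z$ for all $a \in X^n$.
The \emph{initial position} has $m = 0$ and $p = \0$, and contains all the states of level~$0$.

\begin{LEM}\label{lem.step}
  There are maps $U, V_0, \ldots, V_q : S \to \beta S$ with the following properties.

  $(a)$ For all $x$ we have $\rk(U(x)) \le \rk(x)$. For all $x$ and $i$, either $V_i(x) = U(x)$ or $\rk(V_i(x)) < \rk(x)$.

  $(b)$ For every position $(m, p, Z)$ and every coloring $\phi$ of $S$ there is a position $(m', p', Z')$ such that $p'$ extends $p$ by one point and
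  $\phi(Z') \subseteq \{\phi(V_i(x)) : x \in Z,\ i \le q\}$.

  $(c)$ For every position $(m, p, Z)$ and every coloring $\phi$ of $S$ there is a position $(m', p, Z')$ such that
  $\phi(Z') \subseteq \{\phi(U(x)) : x \in Z\}$.
\end{LEM}
\begin{proof}
  Let $\calU$ be an ultrafilter on the set of finite partitions of $S$ which contains, for each finite partition, the set of its finite refinements.
  Fix $m$. By Proposition~\ref{prop.rank}~$(b)$, for every finite partition $P$ of $S$ there is a frame $(X_P, H_P)$ over $B_m$ below $(F, H_m)$ on which
  the $P$-class of $[a]_h$ is a function of $([a]_m, \rho(a, h))$.

  Let $x$ be a state of level $m$ and let $i \in I(x)$. By~\eqref{eq.record} there are $a \in x \cap X_P^n$ and $h \in H_P$ with $\rho(a, h) = i$.
  Choose such a pair and put $y_P(x, i) = [a]_h$. This is a state of rank $i$. Define
  $$
    V_i(x) = \lim_{P \to \calU} y_P(x, i) \in \beta S .
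  $$
  Let $U(x) = V_{\max I(x)}(x)$, and let $V_i(x) = U(x)$ for $i \notin I(x)$. Since $\rk(V_i(x)) = i$ for $i \in I(x)$, we have $(a)$.

  Now let a position $(m, p, Z)$ and a coloring $\phi$ be given. For $\calU$-almost all $P$, the coloring $\phi$ is constant on the classes of $P$, and
  $\phi(y_P(x, i)) = \phi(V_i(x))$ for all the finitely many $x$ of level $m$ and $i \in I(x)$. Fix such a $P$. Then
  \begin{equation}\label{eq.step}
    \phi([a]_h) = \phi\big(V_{\rho(a, h)}([a]_m)\big) \quad \text{for all } a \in X_P^n \text{ and } h \in H_P.
  \end{equation}

  $(b)$ By~\eqref{eq.record} there is a copy $X$ such that $\im(p) \subseteq X \subseteq X_P$ and $[a]_m \in Z$ for all $a \in X^n$.
  Extend $p$ by one point inside $X$ to get $p'$, and choose $m' \in H_P$ with $\im(p') \subseteq B_{m'}$.
  By~\eqref{eq.step} the set $Z' = \{[a]_{m'} : a \in X^n\}$ is as required.

  $(c)$ Let $m' = \min H_P$. Apply Proposition~\ref{prop.rank}~$(b)$ below $(X_P, H_P)$ to the coloring $(a, h) \mapsto \rho(a, m')$.
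  Since $\rho(a, h) = 0$ for large $h$, we get a copy $X_1$, with $B_m \subseteq X_1 \subseteq X_P$, on which $\rho(a, m')$ is a function of $[a]_m$ alone.
  The frame $(X_1, H_P)$ has the same record as $(F, H_m)$, and $\rho(a, h) \le \rho(a, m')$ for all $h \in H_P$. Therefore
  $\rho(a, m') = \max I([a]_m)$ for all $a \in X_1^n$.

  By~\eqref{eq.record} there is a copy $X$ such that $\im(p) \subseteq X \subseteq X_1$ and $[a]_m \in Z$ for all $a \in X^n$.
  By~\eqref{eq.step} the set $Z' = \{[a]_{m'} : a \in X^n\}$ is as required.
\end{proof}

\subsection{The steady case}

\begin{THM}\label{thm.steady}
  Let $\calK_1, \ldots, \calK_r$ be steady \Fraisse\ structures with finite big Ramsey degrees. Then $\calK_1 \times \ldots \times \calK_r$ has finite degrees.
\end{THM}
\begin{proof}
  Fix $n$, and carry out the construction above for each $\calK_j$. Let $S_j$ be its set of states, and let $\bfS = S_1 \times \ldots \times S_r$.
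  The rank of $x \in \bfS$ is the sum of the ranks of its coordinates. Let $Q$ be an upper bound on the ranks.

  An \emph{operator} is a map $G : \bfS \to \beta \bfS$. We write its continuous extension to $\beta\bfS$ as $\fp \mapsto \fp G$, and
  define the product of operators by $x(GG') = (xG)G'$. By continuity $\fp(GG') = (\fp G)G'$ for all $\fp \in \beta\bfS$, so the product is associative.
  With the topology of $(\beta\bfS)^{\bfS}$ the operators form a compact semigroup in which $G \mapsto GG'$ is continuous for every $G'$.
  For a coloring $\phi$ of $\bfS$ let $G\phi$ be the coloring $x \mapsto \phi(xG)$. Then $G(G'\phi) = (GG')\phi$.
  Let $U^j$ and $V^j_i$ be the operators which apply the maps of Lemma~\ref{lem.step} in coordinate $j$ and leave the other coordinates unchanged.

  A \emph{box} is a sequence of positions $(m_j, p_j, Z_j)$, one for each $\calK_j$. Its \emph{members} are the elements of the finite set $Z_1 \times \ldots \times Z_r$.
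  Let $J \subseteq \{1, \ldots, r\}$. Call a finite set $\calG$ of operators \emph{$J$-realizable} if for every box and every coloring $\phi$ of $\bfS$ there is a new box such that
  \begin{itemize}
  \item $p_j$ is extended by one point for $j \in J$ and is unchanged for $j \notin J$; and
  \item every member $y$ of the new box satisfies $\phi(y) = \phi(xG)$ for some member $x$ of the old box and some $G \in \calG$.
  \end{itemize}
  The set $\{U^j\}$ is $\0$-realizable, and for fixed $j$ the set of all $V^j_i$ is $\{j\}$-realizable. To see this, apply Lemma~\ref{lem.step} to the
  coloring of $S_j$ which lists the values of $\phi$ for all choices of the other coordinates from the sets $Z_{j'}$, $j' \ne j$.

  \medskip

  Claim 1. If $\calG$ is $J$-realizable, $\calG'$ is $J'$-realizable and $J \cap J' = \0$, then $\calG\calG'$ is $(J \cup J')$-realizable.

  Proof. First use $\calG$ with the coloring $(G'\phi : G' \in \calG')$, and then use $\calG'$ with $\phi$.
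  A member $z$ of the third box satisfies $\phi(z) = (G'\phi)(y)$ for some $G' \in \calG'$ and some member $y$ of the second box.
  In turn, $(G'\phi)(y) = \phi(xGG')$ for some $G \in \calG$ and some member $x$ of the first box. This proves Claim~1.

  \medskip

  Let $\calP$ be the set of all operators $G$ such that $\{G\}$ is $\0$-realizable and $\rk(xG) \le \rk(x)$ for all $x$.
  By Claim~1, $\calP$ is a semigroup, and it contains $O = U^1 \cdots U^r$.
  For a fixed box and a fixed $\phi$, the requirement on $G$ depends only on finitely many values $\phi(xG)$.
  Thus $\calP$ is an intersection of clopen sets, and so it is compact. Consequently, $\calP O$ is a compact subsemigroup of $\calP$.
  By Theorem~\ref{thm.ellis} it contains an idempotent
  $$
    E = E'\, U^1 \cdots U^r, \qquad E' \in \calP.
  $$
  Let $\calG$ be the finite set of all operators $E'\, V^1_{i_1} \cdots V^r_{i_r}$. By Claim~1 it is $\{1, \ldots, r\}$-realizable.
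  Let $\calW$ be the finite set of all products of at most $2Q + 1$ operators from $\calG \cup \{E\}$, including the empty product.

  \medskip

  Claim 2. If $x \in \bfS$ and $G_1, \ldots, G_l \in \calG \cup \{E\}$, then $xG_1 \cdots G_l = xW$ for some $W \in \calW$.

  Proof. None of the operators $E'$, $U^j$, $V^j_i$ increases the rank of an ultrafilter.
  Given $\fp \in \beta\bfS$, one of the two alternatives in Lemma~\ref{lem.step}~$(a)$ holds $\fp$-almost everywhere. So
  $\fp V^j_i = \fp U^j$ or $\rk(\fp V^j_i) < \rk(\fp)$. Applying this to the factors of $G \in \calG$ in turn we get, for every $\fp$,
  $$
    \fp G = \fp E \quad \text{or} \quad \rk(\fp G) < \rk(\fp).
  $$
  In the sequence $x, xG_1, xG_1G_2, \ldots$ the rank drops at most $Q$ times. At every other step the operator can be replaced by $E$ without changing the sequence.
  Since $EE = E$, at most $2Q + 1$ factors remain. This proves Claim~2.

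  \medskip

  Let $Z_0$ be the set of members of the box formed by the initial positions. We show that
  $$
    t_n(\calK_1 \times \ldots \times \calK_r) \le |Z_0| \cdot |\calW|.
  $$
  Let $\chi$ be a coloring of $K_1^n \times \ldots \times K_r^n$. Choose a representative tuple in each state, and for $x \in \bfS$ let $\phi(x)$ be the value of $\chi$ on the
  representatives of the coordinates of $x$. Let
  $$
    C = \{\phi(xW) : x \in Z_0,\ W \in \calW\}.
  $$
  Call $x \in \bfS$ \emph{safe} if $\phi(xW) \in C$ for all $W \in \calW$. The members of the initial box are safe.

  Suppose that all the members of a box are safe. Use the realizability of $\calG$ with the coloring $(W\phi : W \in \calW)$.
  For each member $y$ of the new box there are a safe $x$ and a $G \in \calG$ such that $\phi(yW) = \phi(xGW)$ for all $W \in \calW$.
  By Claim~2 these colors belong to $C$, so $y$ is safe.

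  In this way we get an infinite sequence of boxes whose members are all safe, and along which every $p_j$ grows by one point at each step.
  The union of the $p_j$ is an embedding $w_j : \calK_j \hookrightarrow \calK_j$. Take any $a_j \in \im(w_j)^n$, $1 \le j \le r$.
  In a sufficiently late box we have $a_j \in \im(p_j)^n$ for all $j$. Then $[a_j]_{m_j} \in Z_j$ by the definition of a position,
  and $[a_j]_{m_j} = \{a_j\}$ by the definition of $\pi_{m_j}$. Hence $\chi(a_1, \ldots, a_r) = \phi(x)$ for a safe $x$.
  So $\chi$ takes only values from $C$ on $\im(w_1)^n \times \ldots \times \im(w_r)^n$.
\end{proof}

\subsection{An arbitrary factor}

We can now prove the main result, in which steadiness is no longer assumed.

\begin{THM}\label{thm.main}
  Let $\calK$ be any \Fraisse\ structure with finite big Ramsey degrees, and let $\calL_1, \ldots, \calL_r \preceq \calR$. Then
  $\calK \times \calL_1 \times \ldots \times \calL_r$ has finite degrees.
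  In particular, this holds if each $\calL_j$ is the Rado graph, the random tournament, or a countable chain with finite big Ramsey degrees.
\end{THM}
\begin{proof}
  By Lemma~\ref{lem.reduce} the product reduces to $\calK \times \calR$, so it suffices to treat $\calK \times \calR$.
  The Rado graph has finite big Ramsey degrees~\cite{sauer} and is steady by Corollary~\ref{cor.rado}.
  So if $\calK$ is steady, Theorem~\ref{thm.steady} applies. If $\calK$ is not steady, then Proposition~\ref{prop.dichotomy} and Lemma~\ref{lem.reduce} give
  $$
    \calK \times \calR \preceq \calK \times \calK \preceq \calK,
  $$
  and again $\calK \times \calR$ has finite degrees. The last statement follows from Lemma~\ref{lem.below-rado}.
\end{proof}

\section{Big Ramsey degrees for free superpositions}
\label{sec.super}

A class of finite structures has \emph{strong amalgamation} if any two of its members can be amalgamated over a common substructure without identifying further points.
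Let $\calK$ and $\calL$ be \Fraisse\ structures in disjoint languages whose ages have strong amalgamation.
The finite structures whose two reducts belong to $\Age(\calK)$ and $\Age(\calL)$ again form a strong amalgamation class.
Its \Fraisse\ limit $\calK * \calL$ is the \emph{free superposition} of $\calK$ and $\calL$ (see~\cite{bodirsky}).
For example, $\calK * \QQ$ is $\calK$ with a generic linear order, and $\QQ * \QQ$ is the generic permutation.
The following lemma generalizes the passage from $\QQ \times \QQ$ to the generic permutation in~\cite[Section~6]{mt}.

\begin{LEM}\label{lem.super}
  $\calK * \calL \preceq \calK \times \calL$.
\end{LEM}
\begin{proof}
  Call a structure on $D \subseteq K \times L$ \emph{good} if its age is contained in $\Age(\calK)$, and the first projection is an embedding into $\calK$ on
  every subset on which it is injective.

  We show by induction that every finite $D$ carries a good structure. If the projection is injective on $D$, pull the structure back from $\calK$.
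  Otherwise let $x \ne x'$ have the same projection. Take a good structure on $D \setminus \{x'\}$, transport it to $D \setminus \{x\}$ by sending $x$ to $x'$,
  and strongly amalgamate the two over $D \setminus \{x, x'\}$. The result is good, because a set on which the projection is injective omits $x$ or $x'$.
  Since $\calK$ has finite profile, K\H onig's lemma gives a good structure on $K \times L$.

  Do the same for $\calL$ and the second projection, and let $\mathcal N$ be the set $K \times L$ with both structures.
  There is an embedding $f : \mathcal N \hookrightarrow \calK * \calL$.
  Let $Y$ and $Y'$ be copies of $\calK$ and $\calL$. The two reducts of $\calK * \calL$ have embeddings $g$ into $Y$ and $g'$ into $Y'$.
  Both projections are injective on the image of $z \mapsto (g(z), g'(z))$, so this map embeds $\calK * \calL$ into $\mathcal N[Y \times Y']$.
  Hence $f(Y \times Y')$ contains a copy of $\calK * \calL$.
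\end{proof}

\begin{THM}\label{thm.super}
  Let $\calK, \calK_1, \ldots, \calK_r$ be \Fraisse\ structures with finite big Ramsey degrees whose ages have strong amalgamation.

  $(a)$ The free superposition of $\calK$ with any finite number of generic linear orders, Rado graphs and random tournaments has finite big Ramsey degrees.

  $(b)$ If $\calK_1, \ldots, \calK_r$ are steady, then $\calK_1 * \ldots * \calK_r$ has finite big Ramsey degrees.
\end{THM}
\begin{proof}
  By Lemmas~\ref{lem.super} and~\ref{lem.reduce} an iterated superposition reduces to the product of its factors.
  Apply Theorem~\ref{thm.main} for $(a)$ and Theorem~\ref{thm.steady} for $(b)$.
\end{proof}

In $(b)$ one can mix, for instance, the generic partial order, the generic triangle-free graph, generic hypergraphs, and any structures covered by Corollary~\ref{cor.growth}.
No common partition theorem for the factors has to be found.

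\paragraph{Open problem 1.}
Is every \Fraisse\ structure with finite big Ramsey degrees steady? By Theorem~\ref{thm.steady}, a positive answer would give the product Ramsey theorem for
all such structures.

\paragraph{Open problem 2.}
Does Theorem~\ref{thm.main} hold for every countable structure $\calK$ with finite profile and finite big Ramsey degrees, whether or not it is ultrahomogeneous?

\end{document}
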